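\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\def\qed{\unskip\nobreak\hfill$\Box$\medskip}
\def\EE{{\mathcal E}}
\def\E{{\mathbb E}}

\begin{document}

\title{Stability of Tur\'an's theorem with the constant $9/10$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an $n$-vertex $K_{p+1}$-free graph with $(1-1/p)n^2/2-t$ edges can be made
$p$-partite by deleting at most $9t/10$ edges. There is no restriction on $n$, $p$ or $t$.
F\"uredi's stability theorem has the constant $1$ in place of $9/10$, and for no $p\ge2$ can the
constant be smaller than $4/5$.

As a consequence, Sudakov's conjecture on making $K_{p+1}$-free graphs bipartite holds for every $p\ge 19$.
\end{abstract}

\section{The stability problem}

Let $G$ be a graph with vertex set $V$, edge set $\EE(G)$ and $e(G)$ edges.
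We write $N(x)$ for the neighborhood of $x$, $G|W$ for the subgraph induced by $W$, and
$\deg(x|W):=|N(x)\cap W|$. The least number of edges whose deletion makes $G$ $p$-partite is
$D_p(G)$; empty classes are allowed. The Tur\'an graph $T_{n,p}$ is the balanced complete $p$-partite
graph on $n$ vertices. For a real number $u$ put $u_+:=\max\{u,0\}$ and $u_+^2:=(u_+)^2$.

By Tur\'an's theorem~\cite{Tur}, no $K_{p+1}$-free graph on $n$ vertices has more edges than $T_{n,p}$.
By the stability theorem of Erd\H os and Simonovits~\cite{Sim}, those with nearly as many edges are
nearly $p$-partite. F\"uredi~\cite{Fur} found a form of this which is valid for all values of the parameters:
\begin{equation}\label{eq:F}
 D_p(G)\le e(T_{n,p})-e(G)\qquad\mbox{whenever } K_{p+1}\not\subset G.
\end{equation}

Our aim is to improve (\ref{eq:F}) by a factor which depends neither on $p$ nor on the number of edges.
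The proof starts from a random greedy partition and finds two savings.
One comes from moving vertices to later classes, the other from the variance of the class sizes.
A potential function shows that together they always amount to a tenth of the bound.

\section{How to delete fewer edges}

We measure the deficiency of $G$ from $(1-1/p)n^2/2$. This number equals $e(T_{n,p})$ when $p$
divides $n$, and exceeds it by at most $p/8$ in general.

\begin{theorem}\label{th1}
Let $G$ be a $K_{p+1}$-free graph on $n$ vertices with
$$ e(G)=\left(1-\frac1p\right)\frac{n^2}{2}-t .$$
Then
$$ D_p(G)\le \frac{9}{10}\,t .$$
\end{theorem}

\begin{coro}\label{co1}
Under the same conditions there is a complete $p$-partite graph $K$ on $V(G)$ with
$|\EE(G)\bigtriangleup\EE(K)|\le 14t/5$.
\end{coro}
To see this, delete $D_p(G)$ edges and complete the resulting $p$-partite graph.
This requires at most $t+D_p(G)$ new edges. \qed

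Sharper results are known close to the Tur\'an number.
Brouwer~\cite{Bro} showed that $D_p(G)=0$ if $n\ge 2p+1$ and $e(G)\ge e(T_{n,p})-\lfloor n/p\rfloor+2$.
Erd\H os, Gy\H ori and Simonovits~\cite{EGS} found the worst graphs for $p=2$ and $t\le n^2/20$.
For fixed $p$ and sufficiently small $t/n^2$, the order of magnitude of the largest $D_p(G)$ was determined by
Roberts and Scott~\cite{RS}, its asymptotics by Balogh, Clemen, Lavrov, Lidick\'y and Pfender~\cite{BCLLP},
and its exact value by Kor\'andi, Roberts and Scott~\cite{KRS}. These ranges shrink with $p$; for example,
\cite{BCLLP} needs a deficiency of at most $10^{-7}p^{-12}n^2$.

As reported in~\cite{BCLLP}, Hu, Lidick\'y, Martins, Norin and Volec~\cite{HLMNV} strengthened (\ref{eq:F})
for some values of $p$. For all $p$ and $t$, Liu, Tang and Zhang~\cite{LTZ} obtained
$D_p(G)\le t\,e(G)/(e(G)+t)$, the case $p=2$ being due to Erd\H os, Faudree, Pach and Spencer~\cite{EFPS}.
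Whenever this is below the trivial bound $e(G)/p$, the coefficient of $t$ exceeds $1-1/p$.
In Theorem~\ref{th1} the saving does not disappear as $p$ grows.

With $t_0:=e(T_{n,p})-e(G)$ our theorem gives $D_p(G)\le \frac9{10}(t_0+p/8)$.
This is better than (\ref{eq:F}) once $t_0>9p/8$, so by Brouwer's theorem it is better for every graph
with $n\ge 2p^2$ and $D_p(G)>0$. Some additive term is necessary, since the pentagon has $D_2=t_0=1$.

The constant cannot be lowered below $4/5$ for any $p\ge2$.
In $T_{5bp,p}$ replace the complete bipartite graph on two of the classes by a blow-up of $C_5$ with classes of size $2b$.
The new graph is $K_{p+1}$-free and has $t=5b^2$. A random transversal of its $p+3$ classes spans a
$(p+1)$-chromatic graph, and it contains a given edge with probability at most $1/(4b^2)$.
Hence $D_p\ge 4b^2=4t/5$. We believe that $4/5$ is the right constant for every $p\ge 2$, but we have not been able to prove this.

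\medskip
The proof of Theorem~\ref{th1} rests on a lemma about arbitrary graphs. For a vertex $v$ let
$$ M(v):=V\setminus N(v),\qquad d_v:=|M(v)|,\qquad m_v:=2e(G|M(v)). $$
Thus $v\in M(v)$, and $x\in M(v)$ if and only if $v\in M(x)$. For such a pair put
$$ a(v,x):=\deg(x|M(v))=|M(v)\setminus M(x)|. $$
A {\it triple} $(v;x,y)$ consists of a vertex $v$ and an ordered pair of adjacent vertices $x,y\in M(v)$.
There are $\sum_v m_v$ triples. Define
$$ \gamma(v;x,y):=\frac{\big(a(x,v)-a(y,v)\big)_+^2}{a(x,v)\big(a(v,x)+a(y,v)\big)},\qquad
   \Gamma(G):=\sum_{(v;x,y)}\gamma(v;x,y). $$
Here and below $0/0$ is read as $0$. Finally, for a real number $\lambda$ define the {\it potential} $\Psi$ by
$$ \ell_v:=d_v-\frac{m_v}{2d_v},\qquad \psi_v:=\frac{(\lambda-\ell_v)_+^2}{d_v},\qquad \Psi(G):=\sum_v\psi_v .$$

\begin{lemma}\label{le:main}
For every graph $G$ and every real $\lambda$,
$$ \sum_{x\in V}\Big((d_x-\lambda)^2+\Psi(G|N(x))-\Psi(G)\Big)+\frac{10}{9}\,\Gamma(G)\ \ge\ \frac19\sum_{x\in V}m_x .$$
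\end{lemma}

The lemma is proved in Sections 3 and 4.
The first round of the procedure below is Erd\H os' degree majorization algorithm, as used in~\cite{Fur},
with random choices in place of vertices of maximum degree. On the complement of $G$ it is the pivot algorithm of
Ailon, Charikar and Newman~\cite{ACN}, and it is also the partition used in~\cite{LTZ}.
The idea of repairing the output of that algorithm by moving single vertices appears in~\cite{BCCGM}.
Following a greedy process by a sum of local terms is in the spirit of Shearer~\cite{She}.
With $d_v$ in place of $\ell_v$, our $\Psi$ would be a truncated form of the gain of the Caro--Wei bound over Tur\'an's.

\medskip\noindent
{\bf Proof of Theorem~\ref{th1}.}\quad Let $\lambda:=n/p$.

{\it The first round.}
Put $W_0:=V$. While $W_{i-1}\neq\emptyset$, choose $x_i\in W_{i-1}$ uniformly at random and set
$V_i:=W_{i-1}\setminus N(x_i)$, $W_i:=W_{i-1}\cap N(x_i)$. Write $G_i:=G|W_i$.
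The chosen vertices form a clique, so we obtain a partition $V_1,\dots,V_r$ with $r\le p$. Let
$$ X:=\sum_{i\le r}2e(G|V_i),\qquad Y:=\sum_{i\le r}(|V_i|-\lambda)^2\le\sum_{i\le r}|V_i|^2-\frac{n^2}{p}. $$
In any graph, deleting $M(x)$ decreases $\sum_v d_v$ by $2\sum_{v\in M(x)}d_v-(d_x^2-m_x)$.
The sum of this over all $x$ is $\sum_x(d_x^2+m_x)$. Applying this to each $G_{i-1}$ we get
$n^2-2e(G)=\E\big(X+\sum_i|V_i|^2\big)$. Hence
\begin{equation}\label{eq:XY}
 \E(X+Y)\le 2t .
\end{equation}

{\it The second round.}
For $v\in V_i$ let $j$ be the least index with $j>i$ and $x_j\notin N(v)$, and put
$$ b_v:=\deg(v|V_i),\qquad b'_v:=\deg(v|W_{i-1}\setminus N(x_j)),\qquad \theta_v:=(b_v-b_v')_+/b_v .$$
If there is no such $j$, put $b'_v:=b_v$ and $\theta_v:=0$.
Move each $v$ to its class $j$ with probability $\theta_v$, independently. Call the new classes $U_1,\dots,U_r$.
Note that $U_j\cap N(x_j)=\emptyset$.

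Consider an edge inside $U_j$. If neither end has moved, it is an edge of $G|V_j$.
Otherwise we can name its ends $v\in V_i$ and $u\in V_{i'}$ so that $i\le i'$ and $v$ has moved.
Then $u\in W_{i-1}\setminus N(x_j)$, so the edge is counted by $b'_v$.
Since $2(1-\theta_u)(1-\theta_v)\le(1-\theta_u)^2+(1-\theta_v)^2$, the expectation of $\sum_j 2e(G|U_j)$,
given the first round, is at most
$$ \sum_v\big(2\theta_vb'_v+(1-\theta_v)^2b_v\big)=X-Z, $$
where $Z:=\sum_i Z_i$ and $Z_i:=\sum_{v\in V_i}(b_v-b'_v)_+^2/b_v$. Therefore
\begin{equation}\label{eq:XZ}
 2D_p(G)\le \E(X-Z).
\end{equation}

{\it The gain of the second round.}
Fix $x_1,\dots,x_{i-1}$ with $W_{i-1}\ne\emptyset$, and let $M$ and $a$ refer to $G_{i-1}$.
Take a triple $(v;x,y)$ of $G_{i-1}$ and suppose that $x_i=x$, so $v\in V_i$.
The rest of the first round can be carried out by scanning $W_i$ in a uniformly random order and choosing every vertex
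adjacent to all vertices chosen before it. With probability at least $1/(a(v,x)+a(y,v))$ the vertex $y$ is the first element of
$(M(v)\cup M(y))\setminus M(x)$. In that case $y$ is chosen, and it is the vertex $x_j$ in the definition of $b'_v$.
So $b_v=a(x,v)$ and $b'_v=a(y,v)$. For fixed $v$ and $x$ these events are disjoint, whence
$$ \E(Z_i\mid x_1,\dots,x_{i-1})\ge \Gamma(G_{i-1})/|W_{i-1}| .$$
Now Lemma~\ref{le:main}, applied to $G_{i-1}$, shows that
$$ (|V_i|-\lambda)^2+\Psi(G_i)-\Psi(G_{i-1})+\frac{10}9Z_i-\frac19\cdot 2e(G|V_i) $$
has nonnegative conditional expectation. Sum over $i$ and use $\Psi(G_0)\ge0=\Psi(G_r)$.
We get $\E\big(Y+\frac{10}9Z-\frac19X\big)\ge0$. With (\ref{eq:XZ}) and (\ref{eq:XY}) this yields
$$ \frac{20}{9}D_p(G)\le\frac{10}9\E(X-Z)\le\E(X+Y)\le 2t, $$
as required. \qed

\section{How the potential changes}

In this section we reduce Lemma~\ref{le:main} to an inequality about a single triple. Put
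$$ \rho_v:=\frac{m_v}{d_v^2},\qquad s_v:=\frac{\lambda-\ell_v}{d_v}=\frac{\lambda}{d_v}-1+\frac{\rho_v}{2}, $$
and for $x\in M(v)$ put
$$ L_{vx}:=\frac{a(v,x)}{d_v},\qquad A_{vx}:=\frac{a(x,v)}{d_v},\qquad \delta_{vx}:=\frac{d_x-d_v}{\max\{d_v,d_x\}} .$$
We shall use the two functions
$$ \varphi(\delta):=\frac{\delta_+^2}{1-\delta}\quad(\delta<1),\qquad\qquad
   \Lambda_v(L):=\frac{(2L-1)_+(L-\rho_v)_+}{L}\quad(L\ge0). $$
The function $\Lambda_v$ is convex. It is continuous, vanishes up to $\max\{1/2,\rho_v\}$, and from there on equals
the nonnegative convex function $2L-1-2\rho_v+\rho_v/L$.
From the definitions and from $a(x,v)-a(v,x)=d_x-d_v$ we have
\begin{equation}\label{eq:basic}
 m_v=d_v\sum_{x\in M(v)}L_{vx},\qquad \delta_{xv}=-\delta_{vx},\qquad A_{vx}=L_{vx}+\delta_{vx}+\varphi(\delta_{vx}).
\end{equation}
For $z\in N(v)$ let $\ell_v^z$ and $\psi_v^z$ be the values of $\ell_v$ and $\psi_v$ in the graph $G|N(z)$.

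\begin{lemma}\label{le:jump}
Let $z\in N(v)$ and $O:=M(v)\cap M(z)$. Then $\psi_v^z\ge\psi_v$, and
$$ \psi_v^z-\psi_v\ge\sum_{x\in O}\left(s_v+\frac{|O|}{4d_v}-\frac14\Lambda_v(L_{vx})\right). $$
\end{lemma}

\noindent{\bf Proof.}\quad
We may suppose $O\neq\emptyset$, and we omit the subscript $v$ from $d,\rho,s,\ell,\psi,\Lambda$.
Let $j:=|O|/d$; as $v\notin O$, we have $j<1$. Let $L$ be the average of $L_{vx}$ over $x\in O$, and let $C:=1-L$.

The set $M(v)$ contains $(1-\rho)d^2$ ordered pairs of equal or nonadjacent vertices.
Write $(1-j)\tau d^2$ for the number of those which avoid $O$, and $jhd^2$ for the number of the others.
Exactly $jCd^2$ of the pairs have their first entry in $O$, and at most $\min\{j^2,jC\}d^2$ have both entries in $O$. So
$$ 1-\rho=(1-j)\tau+jh,\qquad \tau\le1-j,\qquad h\ge\max\{C,\,2C-j\}. $$
Put $\zeta:=\tau-h$. Then $\zeta\le1-2C=2L-1\le1$. If $\zeta>0$, then $1-j\ge\tau\ge\zeta+C$ gives
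$$ L-\rho=(1-j)\zeta+h-C\ge\zeta(\zeta+C), $$
and hence $\zeta^2\le\frac{\zeta}{\zeta+C}(L-\rho)\le\frac{2L-1}{L}(L-\rho)$. Thus in all cases, by convexity,
\begin{equation}\label{eq:zeta}
 \zeta_+^2\le\Lambda(L)\le\frac1{|O|}\sum_{x\in O}\Lambda(L_{vx}).
\end{equation}

We have $\ell=\frac d2(2-\rho)$ and $\ell^z=\frac d2(1-j+\tau)$, so $\ell-\ell^z=\frac12dj(1-\zeta)\ge djk$,
where $k:=(1-\zeta_+)/2\ge0$. It follows that
$$ \frac{\psi^z-\psi}{d}\ \ge\ J:=\frac{(s+jk)_+^2}{1-j}-s_+^2\ \ge\ 0. $$
We use the inequality $u_+^2/(1-j)\ge bu-b^2(1-j)/4$, valid for $b\ge0$.
If $s\ge0$, then $b=1$ gives
$$ J=j\left(\frac{(s+k)^2}{1-j}-k^2\right)\ge j\left(s+k-k^2-\frac{1-j}4\right)=j\left(s+\frac j4-\frac{\zeta_+^2}{4}\right). $$
If $s<0$, then $b=j$ gives
$$ J\ge j(s+jk)-\frac{j^2(1-j)}4=j\left(s+\frac j4-\frac{\zeta_+^2}4+\frac{(j-\zeta_+)^2}{4}\right). $$
In both cases the lemma follows from (\ref{eq:zeta}) and $dj=|O|$. \qed

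The next lemma is the inequality for one triple. Its proof is in Section 4.

\begin{lemma}\label{le:num}
Let $c\ge0$, $\ 0<L_2\le L_1\le1-c\le L_1+L_2$, and $-L_i\le\delta_i<1$ for $i=1,2$. Put
$q_1:=c+L_1-L_2$, $\ q_2:=c+L_2-L_1$, $\ A_i:=L_i+\delta_i+\varphi(\delta_i)$, and
\begin{equation}\label{eq:f}
 f_i:=L_i(1-q_i)-2q_i\delta_i+c\big(1-(\delta_i)_+\big)+\frac{2\varphi(\delta_i)}{L_i}-\frac{A_i}{L_i}(2L_i-1)_+(q_i)_+ .
\end{equation}
Then
$$ f_1+f_2+\frac{40}9\gamma\ge\frac89,\qquad\mbox{where}\quad \gamma:=\frac{(A_1-A_2)_+^2}{A_1(L_1+A_2)} .$$
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{le:main}.}\quad
The first sum in the lemma equals $R:=\sum_vR_v$, where
$$ R_v:=(d_v-\lambda)^2-d_v\psi_v+\sum_{z\in N(v)}(\psi_v^z-\psi_v). $$

{\it Eliminating $\lambda$.}
The first two terms of $R_v$ give
$$ d_v^2\big((\rho_v/2-s_v)^2-(s_v)_+^2\big)\ge m_v(\rho_v/4-s_v). $$
For $x\in M(v)$ with $A_{vx}>0$ let $g_x:=(L_{vx}+\delta_{vx})/A_{vx}$.
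If $d_x\le d_v$, then $g_x=1$. Otherwise $\delta_{vx}=(A_{vx}-L_{vx})d_v/d_x>0$, and so $d_v/d_x\le g_x\le1$.
Since $\psi_v^z-\psi_v\ge0$, this difference does not increase when multiplied by the average of $g_x$ over $O=M(v)\cap M(z)$.
Hence Lemma~\ref{le:jump} gives
$$ \psi_v^z-\psi_v\ge\sum_{x\in O}\left(g_xs_v+\frac{|M(v)\cap M(z)|}{4\max\{d_v,d_x\}}-\frac14\Lambda_v(L_{vx})\right). $$
A given $x\in M(v)$ belongs to $O$ for exactly $d_vA_{vx}$ vertices $z\in N(v)$.
So by (\ref{eq:basic}) the terms containing $s_v$ in our bound for $R_v$ add up to
$$ -m_vs_v+d_vs_v\sum_{x\in M(v)}(L_{vx}+\delta_{vx})=\Big(\lambda-d_v+\frac{d_v\rho_v}2\Big)\sum_{x\in M(v)}\delta_{vx}. $$
As $\delta$ is antisymmetric, $\lambda$ disappears when we sum over $v$.
From now on $L,A,\delta$ stand for $L_{vx},A_{vx},\delta_{vx}$, and $\sum_{v,x}$ runs over the ordered pairs with $x\in M(v)$.
Renaming the triple $(x;v,z)$ as $(v;x,y)$ in the last sum, we have obtained
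\begin{equation}\label{eq:R}
 4R\ge\sum_{v,x}d_v\Big(\rho_v(L+2\delta)-4\delta-A\Lambda_v(L)\Big)+\sum_{(v;x,y)}\frac{|M(x)\cap M(y)|}{\max\{d_v,d_x\}} .
\end{equation}

{\it Distributing (\ref{eq:R}) among the triples.}
For a triple $(v;x,y)$ let
$$ c:=|M(v)\cap M(x)\cap M(y)|/d_v,\qquad q:=c+L_{vx}-L_{vy}. $$
The term of this triple in the last sum of (\ref{eq:R}) is at least $c(1-\delta_+)$.
We treat the other three terms in turn. Fix $v$ and write $N_x:=N(x)\cap M(v)$.
The pair $(v,x)$ extends to $|N_x|=d_vL$ triples, and $|N_y|+|N_y\setminus N_x|=d_v(1-q)$ for $y\in N_x$.
Counting the ordered adjacent pairs in $M(v)$ according to whether they meet $N_x$, we find
\begin{equation}\label{eq:count}
 d_v\rho_v=\frac{2e_{vx}}{d_v}+\sum_{y\in N_x}(1-q),\qquad\mbox{where } e_{vx}:=e\big(G|M(v)\cap M(x)\big)=e_{xv}.
\end{equation}
Since $\delta_{vx}/d_v+\delta_{xv}/d_x\ge0$, we have $\sum_{v,x}e_{vx}(L+2\delta)/d_v\ge0$. Thus
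$$ \sum_{v,x}d_v\rho_v(L+2\delta)\ge\sum_{(v;x,y)}(L+2\delta)(1-q). $$
Next, (\ref{eq:count}) gives $d_v(L-\rho_v)\le\sum_{y\in N_x}q$, so
$$ \sum_{v,x}d_vA\Lambda_v(L)\le\sum_{(v;x,y)}\frac AL(2L-1)_+\,q_+ .$$
Finally,
$$ -\sum_{v,x}4d_v\delta=\sum_{v,x}d_v\big(2\varphi(\delta)-2L\delta\big)\ge\sum_{(v;x,y)}\Big(\frac{2\varphi(\delta)}{L}-2\delta\Big). $$
To check the equality, let $\Delta:=d_x-d_v\ge0$. The pairs $(v,x)$ and $(x,v)$ together contribute $4\delta\Delta$ to its left side.
To its right side they contribute $2d_v\varphi(\delta)=2\delta\Delta$ and $2\delta\big(a(x,v)-a(v,x)\big)=2\delta\Delta$.

Substituting these bounds into (\ref{eq:R}) gives $4R\ge\sum_{(v;x,y)}f(v;x,y)$, where $f(v;x,y)$ is the
expression (\ref{eq:f}) formed from $L,A,\delta,c,q$.
Pair each triple $(v;x,y)$ with $(v;y,x)$, choosing the names so that $L_{vx}\ge L_{vy}$.
Since $1-c=|N_x\cup N_y|/d_v$, Lemma~\ref{le:num} applies, and
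$$ f(v;x,y)+f(v;y,x)+\frac{40}9\gamma(v;x,y)\ge\frac89 .$$
There are $\frac12\sum_vm_v$ such pairs. Hence $4R+\frac{40}9\Gamma(G)\ge\frac49\sum_vm_v$. \qed

\section{An inequality in five variables}

{\bf Proof of Lemma~\ref{le:num}.}\quad
We need two elementary facts:
\begin{align}
 \delta&\le\varepsilon+\frac{(1-\varepsilon)^2}{4\varepsilon}\,\varphi(\delta) &&(\delta<1,\ \varepsilon>0),\label{eq:e1}\\
 \frac{75}{11}(1-L)+L&\le\frac2L &&(L>0).\label{eq:e2}
\end{align}
The first is trivial for $\delta<0$ and is equivalent to $((1+\varepsilon)\delta-2\varepsilon)^2\ge0$ otherwise.
The second holds because $L(75-64L)\le 75^2/256<22$.

Write $\varphi_i:=\varphi(\delta_i)$ and
$$ \alpha:=L_1-L_2,\qquad \kappa:=L_1+L_2-(1-c),\qquad w:=3c+\kappa/4,\qquad \beta:=L_1+\delta_1-A_2 .$$
Then $\alpha,\kappa\ge0$, and
\begin{equation}\label{eq:dom}
 \kappa\le L_2\le1-c-\alpha,\qquad \alpha+\kappa\le L_1\le1-c .
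\end{equation}
We have $(2L_1-1)+q_1=\kappa+2\alpha$ and $(2L_2-1)+q_2=\kappa-2\alpha$. Therefore $(2L_i-1)_+(q_i)_+\le B_i$, where
$B_1:=(\alpha+\kappa/2)^2$ and $B_2:=\kappa^2/4$. By (\ref{eq:dom}) and $B_1\le(\alpha+\kappa/4)(\alpha+\kappa)$,
$$ \alpha^2\le \frac{B_1}{L_1}\le\alpha+\frac\kappa4,\qquad \frac{B_2}{L_2}\le\frac\kappa4,\qquad
   \kappa(1-c)-B_1-B_2\ge\frac{\kappa^2}2-\alpha^2 .$$
Also $L_1(1-q_1)+L_2(1-q_2)+2c=1+c^2+\kappa(1-c)-\alpha^2$. As $A_i\ge0$, it follows that
\begin{equation}\label{eq:S}
 f_1+f_2\ge1+c^2+\frac{\kappa^2}2-2\alpha^2+S_1+S_2,
\end{equation}
where
$$ S_i:=-2q_i\delta_i-c(\delta_i)_++\frac{2\varphi_i}{L_i}-\frac{B_i}{L_i}(\delta_i+\varphi_i). $$

We claim that for every $\nu$ with $0\le\nu\le\alpha$,
\begin{equation}\label{eq:S2}
 S_2\ge(2\alpha+\nu)(\delta_2+\varphi_2)-\frac{w+\nu}{11}.
\end{equation}
If $\delta_2<0$, this follows from $S_2\ge2\alpha\delta_2$. If $\delta_2\ge0$, use (\ref{eq:e1}) with $\varepsilon=1/11$,
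that is, $11\delta\le1+25\varphi(\delta)$. It gives
\begin{align*}
 S_2-(2\alpha+\nu)(\delta_2+\varphi_2)&\ge-(w+\nu)\delta_2+\Big(\frac2{L_2}-3\alpha-\frac\kappa4\Big)\varphi_2\\
 &\ge-\frac{w+\nu}{11}+\Big(\frac2{L_2}-\frac{75c+58\alpha+9\kappa}{11}\Big)\varphi_2 .
\end{align*}
The last bracket is nonnegative by (\ref{eq:dom}) and (\ref{eq:e2}), which proves (\ref{eq:S2}).

Let $F:=f_1+f_2+\frac{40}9\gamma-1$. We have to show that $F\ge-1/9$.
Note that $\delta_2+\varphi_2-\delta_1=\alpha-\beta$.

\medskip
{\it Case 1: $\delta_1<0$.}
Here $S_1\ge-(2\alpha+\alpha^2)\delta_1$. So (\ref{eq:S}) and (\ref{eq:S2}) with $\nu=\alpha^2$ give
$$ F\ge c^2+\frac{\kappa^2}2+\alpha^3-\frac{w+\alpha^2}{11}-\alpha(2+\alpha)\beta+\frac{40}9\gamma .$$
In this case $A_1\le1$, $\beta=A_1-A_2$ and $L_1+A_2\le2-\beta$. Hence $\gamma\ge\beta_+^2/(2-\beta)=2\varphi(\beta/2)$.
For $\alpha>0$ apply (\ref{eq:e1}) with $\delta=\beta/2$ and $\varepsilon=\alpha/7$ to get
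$$ \alpha(2+\alpha)\beta\le\frac27\alpha^2(2+\alpha)+\frac74(2+\alpha)\Big(1-\frac\alpha7\Big)^2\gamma ;$$
this is also true for $\alpha=0$.
The coefficient of $\gamma$ is at most $\frac74(2+\alpha)(1-\frac\alpha4)\le\frac{63}{16}<\frac{40}9$.
Since $\frac47+\frac1{11}<\frac23$, we conclude that
\begin{align*}
 F&\ge\Big(c^2-\frac{3c}{11}\Big)+\Big(\frac{\kappa^2}2-\frac\kappa{44}\Big)+\Big(\frac57\alpha^3-\frac23\alpha^2\Big)\\
  &\ge-\frac9{484}-\frac1{3872}-\frac29\Big(\frac{28}{45}\Big)^2>-0.105>-\frac19 .
\end{align*}

{\it Case 2: $\delta_1\ge0$.}
As in the proof of (\ref{eq:S2}),
\begin{align*}
 S_1+3\alpha\delta_1&\ge-w\delta_1+\Big(\frac2{L_1}-\alpha-\frac\kappa4\Big)\varphi_1\\
 &\ge-\frac w{11}+\Big(\frac2{L_1}-\frac{75c+11\alpha+9\kappa}{11}\Big)\varphi_1\ge-\frac w{11}.
\end{align*}
So (\ref{eq:S}) and (\ref{eq:S2}) with $\nu=\alpha$ give
\begin{equation}\label{eq:c2}
 F\ge c^2+\frac{\kappa^2}2+\alpha^2-\frac{2w+\alpha}{11}-3\alpha\beta+\frac{40}9\gamma .
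\end{equation}

Next we show that $\gamma\ge\beta_+^2/(1+L_1)$. We may suppose $\beta>0$, and then $A_1-A_2\ge\beta>0$.
If $A_1\le1$, the claim follows from $A_1(L_1+A_2)\le1+L_1$.
Otherwise write $A_1=1+u$ and $A_2=1-b$, where $u>0$ and $b+u>0$.
Since $A_1-L_1\ge u$, we have $\varphi_1=(A_1-L_1)^2/(1+A_1-L_1)\ge u^2/(1+u)$. Therefore
$$ 0<\beta=b+u-\varphi_1\le\frac{b+u+bu}{1+u}, $$
and it suffices to verify that
$$ (1+u)\,\frac{1+L_1}{L_1+A_2}\ge\Big(1+\frac{bu}{b+u}\Big)^2 .$$
If $b\le0$, the right side is at most $1$, while the left side is at least $1$ because $A_2<1+u$.
If $b>0$, the left side is at least $(1+u)(1+b/2)\ge(1+\sqrt{bu/2})^2$, and $bu/(b+u)\le\frac12\sqrt{bu}$.
This proves the claim.

As $1+L_1\le2-c$, we obtain
$$ \frac{40}9\gamma-3\alpha\beta\ge-\frac{81}{160}(2-c)\alpha^2\ge-\frac{81}{80}\alpha^2+\frac{c\alpha^2}2 .$$
Insert this into (\ref{eq:c2}) and minimize over $c$ and $\kappa$.
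Using $\alpha^4\le\alpha^2$ and $\frac3{22}-\frac1{16}-\frac1{80}>\frac3{50}$, we get
\begin{align*}
 F&\ge c^2-\Big(\frac6{11}-\frac{\alpha^2}2\Big)c+\Big(\frac{\kappa^2}2-\frac\kappa{22}\Big)-\frac{\alpha^2}{80}-\frac\alpha{11}\\
  &\ge-\frac14\Big(\frac6{11}-\frac{\alpha^2}2\Big)^2-\frac1{968}-\frac{\alpha^2}{80}-\frac\alpha{11}\\
  &\ge-\frac9{121}-\frac1{968}+\frac3{50}\alpha^2-\frac\alpha{11}
   \ \ge\ -\frac1{121}\Big(9+\frac18+\frac{25}6\Big)>-0.11 .
\end{align*}
Thus $F>-1/9$ in this case as well. \qed

\section{Two applications}

As in~\cite{Fur}, the Removal Lemma carries the result over to an arbitrary forbidden graph.
We use it in the form given by Erd\H os, Frankl and R\"odl~\cite{EFR}:
if $\chi(H)=p+1$, $\varepsilon>0$ and $n>n_0(H,\varepsilon)$, then every $H$-free graph on $n$ vertices
can be made $K_{p+1}$-free by deleting at most $\varepsilon n^2$ edges.

\begin{coro}
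Let $\chi(H)=p+1$, $\varepsilon>0$ and $n>n_0(H,\varepsilon)$. Every $H$-free graph $G$ with $n$ vertices and
$(1-1/p)n^2/2-t$ edges satisfies $D_p(G)\le\frac9{10}t+2\varepsilon n^2$.
\end{coro}
Theorem~\ref{th1}, applied to the $K_{p+1}$-free subgraph, gives
$D_p(G)\le\varepsilon n^2+\frac9{10}(t+\varepsilon n^2)$. \qed

The second application needs a constant smaller than $1$.
Sudakov~\cite{Sud} proved that $D_2(G)\le n^2/9$ for $K_4$-free graphs, and conjectured that for larger cliques, too,
the balanced complete $p$-partite graph is the $K_{p+1}$-free graph farthest from being bipartite.
The case $p=5$ was settled in~\cite{HLMNV}, and the idea of approaching the conjecture through a
strengthening of (\ref{eq:F}) comes from that work.

\begin{coro}
Let $p\ge19$ and let $G$ be a $K_{p+1}$-free graph on $n$ vertices. Then
$$ D_2(G)\le\frac{p-2}{4p}\,n^2\quad\mbox{if $p$ is even},\qquad
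   D_2(G)\le\frac{(p-1)^2}{4p^2}\,n^2\quad\mbox{if $p$ is odd}. $$
\end{coro}
These are the values of $D_2(T_{n,p})$ when $p$ divides $n$.

\medskip\noindent{\bf Proof.}\quad
Take a partition into $p$ classes with $D_p(G)$ edges inside the classes.
Split the classes at random into two groups, of sizes $\lfloor p/2\rfloor$ and $\lceil p/2\rceil$.
Two given classes fall into the same group with probability $\pi=\frac{p-2}{2(p-1)}$ for even $p$ and
$\pi=\frac{p-1}{2p}$ for odd $p$. For $p\ge19$ we have $\pi\ge9/19$, that is, $\frac9{10}(1-\pi)\le\pi$.
With $t$ as in Theorem~\ref{th1},
$$ D_2(G)\le\pi e(G)+(1-\pi)D_p(G)\le\pi\big(e(G)+t\big)=\pi\Big(1-\frac1p\Big)\frac{n^2}2, $$
which is the stated bound. \qed

\end{document}
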